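\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\ds}{\,{\rm d}s}

\begin{document}
\title{The coupling threshold for a critical Caffarelli--Kohn--Nirenberg equation: a proof by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation
\[
-\operatorname{div}(|x|^{-2a}\nabla u)=\lambda\frac{u}{|x|^{2a}}+\beta\frac{|u|^{q-2}u}{|x|^{bq}}+\frac{|u|^{p-2}u}{|x|^{bp}}\quad\text{in }\R^N
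\]
with prescribed weighted mass, where $p$ is the critical Caffarelli--Kohn--Nirenberg exponent and $q<p$ is mass-critical or mass-supercritical. The ground state level lies below the compactness level exactly when $\beta$ exceeds a threshold $\beta_0\ge0$. Rai and Goel determined all $N,a,b,q$ for which $\beta_0>0$, by a blow-up analysis of ground states. We give a short and direct proof of their theorem. After completing a square in Emden--Fowler variables, one first-order differential inequality shows that the excess of the critical energy controls the subcritical term. The proof uses neither compactness nor the existence of ground states, and it treats both ranges of $q$ at once.

\medskip
\noindent\textbf{Keywords:} Normalized solutions; Caffarelli--Kohn--Nirenberg inequality; Remainder terms; Emden--Fowler transformation.

\noindent\textbf{2020 Mathematics Subject Classification:} 35J20, 35B33, 35J75, 26D10.
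\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the problem
\begin{equation}\label{P}
\begin{cases}
-\operatorname{div}(|x|^{-2a}\nabla u)=\lambda|x|^{-2a}u+\beta|x|^{-bq}|u|^{q-2}u+|x|^{-bp}|u|^{p-2}u\quad\text{in }\R^N,\\[1mm]
\displaystyle\int_{\R^N}|x|^{-2a}u^2\dx=\rho^2,
\end{cases}
\tag{$\mathcal P_\beta$}
\end{equation}
for the pair $(u,\lambda)$, with $\beta,\rho>0$ given. Our standing assumptions are
\begin{equation}\label{range}
\begin{gathered}
N\ge3,\qquad 0<a<\frac{N-2}{2},\qquad a<b<a+1,\qquad d:=1+a-b,\\
q_c:=\frac{2N+4}{N-2a+2b}\le q<p:=\frac{2N}{N-2d}.
\end{gathered}
\end{equation}
Here $q_c$ is the mass-critical exponent, and $p$, also written $2^\sharp$, is the critical exponent of the Caffarelli--Kohn--Nirenberg inequality \cite{CKN}.

For $a=b=0$, the problem was studied by Soave \cite{Soave} and by Wei and Wu \cite{WW}, building on the scaling method of Jeanjean \cite{Jeanjean}. As in the work of Brezis and Nirenberg \cite{BN}, a ground state is found once its level $m_\beta(\rho)$ is shown to be smaller than the energy $\T$ of an extremal of the critical inequality. Rai and Goel \cite{RG} treated the weighted problem. Following an idea of Bartsch, Li and Zou \cite{BLZ}, they considered the infimum $\beta_0$ of the couplings with $m_\beta(\rho)<\T$. Their main result, \cite[Theorem 2.4]{RG}, says exactly when $\beta_0>0$. Weighted systems were studied afterwards in \cite{RG2,DZ}. The same exponents appear in \cite{DZ} as sufficient conditions for existence. A related threshold for an unweighted equation with fixed frequency is obtained in \cite{AIKN}.

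The hard half of the criterion is the positivity of $\beta_0$. The only proof that we know, the one in \cite{RG}, is by contradiction. It takes ground states with $\beta\to0$, and so depends on the minimax and compactness theory that produces them. It then extracts a limit profile by concentration--compactness and bounds the tails above and below by modified Bessel functions. For $q=q_c$, a further argument is needed to obtain the exact decay rate.

We replace all of these steps by one inequality, valid for arbitrary functions (Proposition~\ref{Pkey}). In Emden--Fowler variables, the mass-preserving dilation multiplies a function $\varphi$ by a constant and translates it. We can therefore give $\varphi$ the same maximum as the extremal $\psi$. With this normalization, the critical energy of $\varphi$ exceeds that of $\psi$ by the integral of a square, namely the squared error in the first-order equation satisfied by $\psi$. If the excess is $\eps^2$, the tail of $\varphi$ is thus within $O(\eps)$ of that of $\psi$. Cutting the line at the first point where the two tails differ by half of $\psi$, we find that the subcritical term is $O(\eps^2)$. It is therefore absorbed when $\beta$ is small.

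Completing the square in this way is a classical device, associated with Sz.-Nagy \cite{Nagy} and Bogomol'nyi \cite{Bog}. Proposition~\ref{Pkey} is an inequality with a remainder term, in the spirit of Brezis and Lieb \cite{BL} and Bianchi and Egnell \cite{BE}; see \cite{RSW,WaWi} for weighted versions. We use none of these results. From \cite{RG} we take the variational setting, the reduction to the line, the test with truncated extremals, and the observation that a slowly decaying tail forces a large mass. What we need of these is proved below. The new part is Section~\ref{ss:pos}.

Section~\ref{S2} fixes the notation and states the theorem. Section~\ref{S3} reduces it to a question on the line, and Section~\ref{S4} proves it. The Pohozaev identity is derived in the Appendix.

\section{Functional framework and main result}\label{S2}

We write
\begin{align*}
A(u)&:=\int_{\R^N}|x|^{-2a}|\nabla u|^2\dx,& M(u)&:=\int_{\R^N}|x|^{-2a}u^2\dx,\\
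B(u)&:=\int_{\R^N}|x|^{-bq}|u|^q\dx,& C(u)&:=\int_{\R^N}|x|^{-bp}|u|^p\dx.
\end{align*}
Let $\mathcal D^{1,2}_a$ be the completion of $C_c^\infty(\R^N)$ for the norm $A^{1/2}$. Let $\Y:=\{u\in\mathcal D_a^{1,2}:M(u)<\infty\}$, and let $\X$ consist of the radial functions in $\Y$. The sets $\{M=\rho^2\}$ in $\X$ and in $\Y$ are denoted by $S_\rho$ and $S_\rho^\Y$. Put
\[
\gamma:=\frac{N-2-2a}{2},\qquad D:=b+2\gamma,\qquad \kappa:=N-q(b+\gamma),\qquad\theta:=q-\kappa.
\]
In the notation of \cite{RG}, $\gamma=\gamma_a$ and $\theta=q\delta_q$. Since $p(b+\gamma)=N$ and $q_c(1+b+\gamma)=N+2$, we have
\begin{equation}\label{exps}
2\le\theta<p,\qquad \theta=2\iff q=q_c,\qquad 0<\kappa\le q_c-2=\frac{4d}{N+2-2d}<2.
\end{equation}
In particular, $\kappa\le q-2$. By \cite{CKN}, the inequalities
\begin{equation}\label{ckn}
\mathcal S\,C(u)^{2/p}\le A(u)\quad(u\in\mathcal D_a^{1,2}),\qquad B(u)\le C_{a,b,q}^q\,A(u)^{\theta/2}M(u)^{\kappa/2}\quad(u\in\Y)
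\end{equation}
hold with best constants $\mathcal S,\,C_{a,b,q}\in(0,\infty)$. The energy and the Pohozaev functional are
\[
\E_\beta:=\frac12A-\frac\beta qB-\frac1pC,\qquad P_\beta:=A-\frac{\beta\theta}{q}B-C.
\]
The ground state level and the compactness level are
\[
m_\beta(\rho):=\inf\{\E_\beta(u):u\in S_\rho,\ P_\beta(u)=0\},\qquad \T:=\frac dN\mathcal S^{N/2d}.
\]
If $q>q_c$, let $\hat\beta:=\infty$. If $q=q_c$, let
\begin{equation}\label{bhat}
\hat\beta:=\frac{q}{2C_{a,b,q}^q\,\rho^{\kappa}}=\inf_{u\in S_\rho^\Y}\frac{qA(u)}{2B(u)}.
\end{equation}
The threshold is
\[
\beta_0:=\inf\{\beta\in(0,\hat\beta):m_\beta(\rho)<\T\}.
\]
Lemma~\ref{Lfib} shows that this set is not empty. Finally, when $q_c<\frac ND$, we put
\[
q^*:=p-\frac{4(N-2-2a)}{(N-2d)(4+2a-N)}.
\]

\begin{theorem}[{Rai and Goel \cite[Theorem 2.4]{RG}}]\label{Tmain}
Assume \eqref{range}, and let $\rho>0$.
\begin{itemize}
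\item[(i)] $\beta_0>0$ if and only if $q_c<\frac ND$ and $q\le q^*$. If $a\le\frac{N^2-8}{2(N+2)}$, then $q_c>\frac ND$ for all $b\in(a,a+1)$, so that $\beta_0=0$.
\item[(ii)] Suppose that $\beta_0>0$. Then $m_\beta(\rho)=\T$ for all $\beta\in(0,\beta_0]$. For $\beta\in(0,\beta_0)$, the infimum $m_\beta(\rho)$ is not attained, and every weak solution $u\in S_\rho^\Y$ of \eqref{P} satisfies $\E_\beta(u)>\T$.
\end{itemize}
\end{theorem}

\begin{rem}
The solutions in (ii) may be nonradial and may change sign. As in \cite{RG}, nothing is claimed about attainment at $\beta=\beta_0$.
\end{rem}

Below, $X\lesssim Y$ means $X\le KY$ with $K$ depending only on $N,a,b,q$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$.

\section{Fiber maps and one-dimensional tools}\label{S3}

\subsection{Reduction to the line}

We begin with the symmetrization used in \cite{DELT} and \cite[Lemma A.4]{RG}.

\begin{lemma}\label{Lsym}
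For each $u\in\Y$ there is a nonnegative $u^\sharp\in\X$ such that
\[
M(u^\sharp)=M(u),\qquad A(u^\sharp)\le A(u),\qquad B(u^\sharp)\ge B(u),\qquad C(u^\sharp)\ge C(u).
\]
\end{lemma}

\begin{proof}
Cutting off a smooth function in a ball of radius $r$ about $0$ changes it by $O(r^\gamma)$ in $\mathcal D_a^{1,2}$, so $C_c^\infty(\R^N\setminus\{0\})$ is dense in $\mathcal D_a^{1,2}$. For $u$ in this class and $v:=|x|^{-a}u$, integration by parts gives
\[
A(u)=\int_{\R^N}\Big(|\nabla v|^2-\mu\frac{v^2}{|x|^2}\Big)\dx,\qquad 0<\mu:=a(N-2-a)<\frac{(N-2)^2}{4}.
\]
By Hardy's inequality, $A(u)\asymp\|\nabla v\|_2^2$. Hence the identity extends to $\mathcal D_a^{1,2}$, and $u\mapsto v$ maps $\Y$ onto $H^1(\R^N)$, with $M(u)=\|v\|_2^2$.

Let $v^*$ be the symmetric decreasing rearrangement of $|v|$. Then $\|v^*\|_2=\|v\|_2$, $\|\nabla v^*\|_2\le\|\nabla v\|_2$, and $\int|x|^{-\sigma}(v^*)^r\ge\int|x|^{-\sigma}|v|^r$ for $\sigma,r>0$ \cite[Lemma 7.17 and Theorem 3.4]{LL}. We apply the last inequality with $(\sigma,r)=(2,2)$, $((b-a)q,q)$ and $((b-a)p,p)$, and take $u^\sharp:=|x|^av^*$.
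\end{proof}

Let $\omega:=|\mathbb S^{N-1}|$ and $\|\varphi\|_*^2:=\int_\R(\varphi'^2+\gamma^2\varphi^2)\ds$. The Emden--Fowler substitution $u(x)=|x|^{-\gamma}\varphi(\log|x|)$ identifies $\X$ with
\[
\HH:=\{\varphi\in H^1(\R):e^s\varphi\in L^2(\R)\}
\]
(see \cite[Proposition 2.2]{CW}). In polar coordinates,
\begin{equation}\label{EF}
A(u)=\omega\|\varphi\|_*^2,\quad M(u)=\omega\|e^s\varphi\|_2^2,\quad B(u)=\omega\int_\R e^{\kappa s}|\varphi|^q\ds,\quad C(u)=\omega\|\varphi\|_p^p.
\end{equation}
Since $0<\kappa<2$, H\"older's inequality gives, for every interval $I$,
\begin{equation}\label{holder}
\int_Ie^{\kappa s}|\varphi|^q\ds\le\|\varphi\|_{L^\infty(I)}^{q-2}\,\|\varphi\|_{L^2(I)}^{2-\kappa}\,\|e^s\varphi\|_2^\kappa.
\end{equation}

\subsection{Fiber maps}

The dilation $(t\star u)(x):=e^{(\gamma+1)t}u(e^tx)$ preserves $M$, and
\[
\E_\beta(t\star u)=\frac{e^{2t}}2A(u)-\frac{\beta e^{\theta t}}qB(u)-\frac{e^{pt}}pC(u),\qquad\frac{d}{dt}\E_\beta(t\star u)=P_\beta(t\star u).
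\]
Set $J_\beta(u):=\sup_{t\in\R}\E_\beta(t\star u)$. The facts in the next lemma are standard; compare \cite{Soave} and \cite[Sections 3 and 4]{RG}.

\begin{lemma}\label{Lfib}
Let $0<\beta<\hat\beta$ and $u\in S_\rho^\Y$.
\begin{itemize}
\item[(i)] The map $t\mapsto\E_\beta(t\star u)$ has a single critical point, at which it equals $J_\beta(u)$. The map $\beta\mapsto J_\beta(u)$ is continuous and strictly decreasing on $(0,\hat\beta)$.
\item[(ii)] $m_\beta(\rho)=\inf\{J_\beta(w):w\in S_\rho,\ w\ge0\}=\inf\{J_\beta(w):w\in S_\rho^\Y\}$.
\item[(iii)] $\inf_{0<\beta<\hat\beta}m_\beta(\rho)=0$. In particular, $\beta_0<\hat\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{exps}, $e^{-2t}P_\beta(t\star u)$ decreases strictly to $-\infty$. Its limit at $t=-\infty$ is positive, by \eqref{bhat} if $q=q_c$. So it has one zero, which is the maximum point of the fiber map. As a finite supremum of affine functions of $\beta$, $J_\beta(u)$ is convex, hence continuous. It decreases strictly because the supremum is attained and $B(u)>0$.

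(ii) By (i), $m_\beta(\rho)=\inf_{S_\rho}J_\beta$. By Lemma~\ref{Lsym}, $J_\beta(w^\sharp)\le J_\beta(w)$ for $w\in S_\rho^\Y$.

(iii) Clearly $J_\beta\ge0$. If $q>q_c$, then $\theta>2$, and $J_\beta(u)\to0$ as $\beta\to\infty$ for fixed $u$. Let $q=q_c$. By \eqref{bhat}, Lemma~\ref{Lsym} and a dilation, there are $u_n\in S_\rho$ with $A(u_n)=1$ and $\frac{2\hat\beta}qB(u_n)\to1$. By \eqref{EF} and \eqref{holder}, their transforms $\varphi_n$ satisfy $\liminf\|\varphi_n\|_\infty>0$. Since
\[
\|\varphi_n\|_\infty^{1+p/2}\le\Big(1+\frac p2\Big)\|\varphi_n\|_p^{p/2}\|\varphi_n'\|_2,
\]
we get $\liminf C(u_n)>0$. Thus, for $\beta_n\uparrow\hat\beta$,
\[
J_{\beta_n}(u_n)=\max_{\tau>0}\Big[\frac{\tau^2}2\Big(1-\frac{2\beta_n}qB(u_n)\Big)-\frac{\tau^p}pC(u_n)\Big]\to0.\qedhere
\]
\end{proof}

Let $\HH_+:=\{\varphi\in\HH:\varphi\ge0,\ \varphi\not\equiv0\}$, and define
\[
F(\varphi):=\frac12\|\varphi\|_*^2-\frac1p\|\varphi\|_p^p,\qquad R(\varphi):=\|e^s\varphi\|_2^{-\kappa}\int_\R e^{\kappa s}\varphi^q\ds.
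\]
Both functionals are invariant under translations, and $R(\tau\varphi)=\tau^\theta R(\varphi)$ for $\tau>0$. The transform of $t\star u$ is $e^t\varphi(\cdot+t)$. Moreover, every $\varphi\in\HH_+$ has a translate with $\omega\|e^s\varphi\|_2^2=\rho^2$. Hence Lemma~\ref{Lfib}(ii) and \eqref{EF} give, for $0<\beta<\hat\beta$,
\begin{equation}\label{mline}
m_\beta(\rho)=\omega\inf_{\varphi\in\HH_+}\max_{\tau>0}\big[F(\tau\varphi)-\tilde\beta R(\tau\varphi)\big],\qquad\tilde\beta:=\frac\beta q\Big(\frac{\rho^2}{\omega}\Big)^{\kappa/2}.
\end{equation}
Next, since $\frac12-\frac1p=\frac dN$,
\begin{equation}\label{maxF}
\max_{\tau>0}F(\tau\varphi)=\frac dN\Big(\frac{\|\varphi\|_*^2}{\|\varphi\|_p^2}\Big)^{N/2d}=\frac1\omega\,\frac dN\Big(\frac{A(u)}{C(u)^{2/p}}\Big)^{N/2d}.
\end{equation}
By the density of $\Y$ in $\mathcal D_a^{1,2}$ and Lemma~\ref{Lsym}, $\mathcal S$ is the infimum of $A/C^{2/p}$ over nonzero nonnegative functions in $\X$. Therefore
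\begin{equation}\label{Tline}
\T=\omega\inf_{\varphi\in\HH_+}\max_{\tau>0}F(\tau\varphi),\qquad\text{and so}\qquad m_\beta(\rho)\le\T.
\end{equation}

\subsection{Completing the square}

Let $h:=(p\gamma^2/2)^{1/(p-2)}$, and define, for $0\le y\le h$ and $s\in\R$,
\[
W(y):=\Big(\gamma^2y^2-\frac2py^p\Big)^{1/2}=\gamma y\sqrt{1-(y/h)^{p-2}},\qquad
\psi(s):=h\Big(\cosh\frac{(p-2)\gamma s}{2}\Big)^{-\frac2{p-2}}.
\]
The function $\psi$ is the transform of the extremal of Chou and Chu \cite{CC}. We need only the following properties, which are checked by differentiation:
\begin{equation}\label{psi}
\psi'=-\operatorname{sgn}(s)\,W(\psi),\qquad-\psi''+\gamma^2\psi=\psi^{p-1},\qquad|\psi'|\le\gamma\psi,\qquad\psi(s)\asymp e^{-\gamma|s|}.
\end{equation}
For $L\ge1$, let $\psi_L(s):=\psi(s)\min\{1,(L+1-s)_+\}$, so that $\psi_L\in\HH_+$.

\begin{lemma}\label{Lsq}
\begin{itemize}
\item[(i)] If $\varphi\in H^1(\R)$ and $0\le\varphi\le h=\varphi(s_0)$ for some $s_0\in\R$, then
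\begin{equation}\label{square}
F(\varphi)-F(\psi)=\frac12\int_{-\infty}^{s_0}\big(\varphi'-W(\varphi)\big)^2\ds+\frac12\int_{s_0}^\infty\big(\varphi'+W(\varphi)\big)^2\ds.
\end{equation}
\item[(ii)] $\max_{\tau>0}F(\tau\psi_L)=F(\psi)+O(e^{-2\gamma L})$ as $L\to\infty$.
\item[(iii)] $\T=\omega F(\psi)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $F(\varphi)=\frac12\int_\R(\varphi'^2+W(\varphi)^2)\ds$. Since $\varphi(\pm\infty)=0$,
\[
\int_{-\infty}^{s_0}\varphi'W(\varphi)\ds=-\int_{s_0}^\infty\varphi'W(\varphi)\ds=\int_0^hW(y)\,{\rm d}y.
\]
So the right-hand side of \eqref{square} equals $F(\varphi)-2\int_0^hW$. It vanishes for $\varphi=\psi$, and hence $F(\psi)=2\int_0^hW$.

(ii) By \eqref{psi}, $\|\psi\|_*^2=\|\psi\|_p^p=\frac NdF(\psi)$. Both $\|\psi_L\|_*^2$ and $\|\psi_L\|_p^p$ differ from this number by $O(e^{-2\gamma L})$. Now use \eqref{maxF}.

(iii) If $\varphi\in\HH_+$ and $\tau=h/\max\varphi$, then $F(\tau\varphi)\ge F(\psi)$ by (i). Together with (ii) and \eqref{Tline}, this gives the claim.
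\end{proof}

\section{The threshold \texorpdfstring{$\beta_0$}{beta0}}\label{S4}

\subsection{Parameter ranges and the case \texorpdfstring{$\beta_0=0$}{beta0=0}}

As in \cite{RG}, set $f=f(q):=\kappa(1-\gamma)-2\gamma$. Then
\begin{equation}\label{fid}
f-(\kappa-q\gamma)=\gamma(\theta-2)\ge0,\qquad\text{with equality only for }q=q_c.
\end{equation}
Both directions of the criterion will be decided by the condition
\begin{equation}\label{H}
f>0,\qquad\text{or}\qquad f=0\ \text{ and }\ q>q_c.\tag{H}
\end{equation}

\begin{lemma}\label{Lalg}
Condition \eqref{H} holds if and only if $q_c<\frac ND$ and $q\le q^*$. It implies $\gamma<1$. If $a\le\frac{N^2-8}{2(N+2)}$, then $q_c>\frac ND$.
\end{lemma}

\begin{proof}
Since $\kappa-q\gamma=N-qD$, \eqref{fid} gives $f(q_c)=N-q_cD$. If $\gamma\ge1$, then $f<0$ on $[q_c,p)$, and both conditions fail. If $\gamma<1$, then $f(q)=(b+\gamma)(1-\gamma)(p-q)-2\gamma$ is strictly decreasing, with zero $p-\frac{2\gamma}{(b+\gamma)(1-\gamma)}=q^*$. Thus \eqref{H} is equivalent to $f(q_c)>0$ and $f(q)\ge0$, that is, to $q_c<\frac ND$ and $q\le q^*$. The last assertion follows from $b>a$:
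\[
(1+b+\gamma)(q_cD-N)=2b+(N+4)\gamma-N>\frac{N^2-8}{2}-(N+2)a.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lzero}
If \eqref{H} fails, then $m_\beta(\rho)<\T$ for all $\beta\in(0,\hat\beta)$.
\end{lemma}

\begin{proof}
We first show that $e^{2\gamma L}R(\psi_L)\to\infty$ as $L\to\infty$. By \eqref{psi},
\[
\int_\R e^{\kappa s}\psi_L^q\ds\gtrsim\int_0^Le^{(\kappa-q\gamma)s}\ds\gtrsim1,\qquad
\|e^s\psi_L\|_2^2\lesssim\begin{cases}L,&\gamma\ge1,\\ e^{2(1-\gamma)L},&\gamma<1.\end{cases}
\]
This settles the case $\gamma\ge1$. If $\gamma<1$, then
\[
e^{2\gamma L}R(\psi_L)\gtrsim e^{-fL}\int_0^Le^{(\kappa-q\gamma)s}\ds.
\]
The right-hand side tends to infinity if $f<0$. If $f=0$ and $q=q_c$, it equals $L$ by \eqref{fid}. These are the only ways in which \eqref{H} can fail.

Fix $\tau_0>0$ with $\tau_0^2\|\psi_L\|_*^2\le F(\psi)$ for all $L\ge1$. By Lemma~\ref{Lsq}(ii),
\[
F(\tau\psi_L)-\tilde\beta R(\tau\psi_L)\le\begin{cases}\frac12F(\psi),&\tau\le\tau_0,\\[1mm] F(\psi)+O(e^{-2\gamma L})-\tilde\beta\tau_0^\theta R(\psi_L),&\tau\ge\tau_0.\end{cases}
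\]
For large $L$, both bounds are smaller than $F(\psi)=\T/\omega$. The lemma follows from \eqref{mline}.
\end{proof}

\subsection{The case \texorpdfstring{$\beta_0>0$}{beta0>0}}\label{ss:pos}

\begin{prop}\label{Pkey}
Assume \eqref{H}. There is $K=K(N,a,b,q)>0$ such that
\[
R(\varphi)\le K\big(F(\varphi)-F(\psi)\big)\qquad\text{for every }\varphi\in\HH_+\text{ with }\max\varphi=h.
\]
\end{prop}

\begin{proof}
The function $W$ is of class $C^1$ on $[0,h)$, and $W'(0)=\gamma$. Fix $s_1>0$, independently of $\varphi$, such that $W'\ge\frac\gamma2$ on $[0,\psi(s_1)]$. Translate $\varphi$ so that $s_1$ is the largest point of the compact set $\{\varphi\ge\psi(s_1)\}$. Then $\varphi(s_1)=\psi(s_1)$, the maximum of $\varphi$ is attained to the left of $s_1$, and on $[s_1,\infty)$ both $\varphi$ and $\psi$ take values in $[0,\psi(s_1)]$. Put
\[
g:=\varphi'+W(\varphi),\qquad\eps:=\|g\|_{L^2(s_1,\infty)},\qquad\Lambda:=\|e^s\varphi\|_2.
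\]
By \eqref{square}, $\eps^2\le2(F(\varphi)-F(\psi))$. So it suffices to prove that
\begin{equation}\label{goal}
\int_\R e^{\kappa s}\varphi^q\ds\lesssim\eps^2\Lambda^\kappa.
\end{equation}

\textbf{Step 1. Comparison with $\psi$.} Let $w:=\varphi-\psi$. Almost everywhere on $(s_1,\infty)$,
\[
ww'=wg-w\big(W(\varphi)-W(\psi)\big)\le wg-\frac\gamma2w^2\le\frac{g^2}\gamma-\frac\gamma4w^2.
\]
Integrating from $s_1$, where $w$ vanishes, we obtain
\begin{equation}\label{w}
\|w\|_{L^\infty(s_1,\infty)}+\|w\|_{L^2(s_1,\infty)}\lesssim\eps.
\end{equation}

\textbf{Step 2. The cutting point.} Since $\gamma<1$, the function $e^s\psi$ is not in $L^2(s_1,\infty)$, whereas $e^s\varphi$ is. Hence there is a first point $L>s_1$ with $|w(L)|=\frac12\psi(L)$. Then $\frac12\psi\le\varphi\le\frac32\psi$ on $[s_1,L]$, and \eqref{w} gives
\begin{equation}\label{L}
e^{-\gamma L}\asymp\psi(L)\lesssim\eps.
\end{equation}
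Consequently, the norms of $\psi$ in $L^\infty(L,\infty)$ and in $L^2(L,\infty)$ are $\lesssim\eps$. Using \eqref{w} and $|\varphi'|\le|g|+\gamma\varphi$, we get
\begin{equation}\label{tail}
\|\varphi\|_{L^\infty(L,\infty)}+\|\varphi\|_{L^2(L,\infty)}+\|\varphi'\|_{L^2(L,\infty)}\lesssim\eps.
\end{equation}

\textbf{Step 3. The integral over $(L,\infty)$.} Since $\varphi\le h$ and $q-2\ge\kappa$, \eqref{holder} and \eqref{tail} yield
\[
\int_L^\infty e^{\kappa s}\varphi^q\ds\lesssim\|\varphi\|_{L^\infty(L,\infty)}^{\kappa}\,\|\varphi\|_{L^2(L,\infty)}^{2-\kappa}\,\Lambda^\kappa\lesssim\eps^2\Lambda^\kappa.
\]

\textbf{Step 4. The integral over $(-\infty,L)$.} We use $\varphi\le h$ on $(-\infty,s_1)$ and $\varphi\le\frac32\psi$ on $[s_1,L]$ to find
\[
\int_{-\infty}^Le^{\kappa s}\varphi^q\ds\lesssim1+\int_0^Le^{(\kappa-q\gamma)s}\ds\lesssim e^{fL}.
\]
The second inequality follows from \eqref{H} and \eqref{fid}: either $f>0$ and $\kappa-q\gamma\le f$, or $f=0$ and $\kappa-q\gamma<0$. On the other hand, $\varphi(L)\ge\frac12\psi(L)$, $\|\varphi\|_{L^2(L,\infty)}\le e^{-L}\Lambda$ and \eqref{tail} give
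\[
e^{-2\gamma L}\lesssim\varphi(L)^2=-2\int_L^\infty\varphi\varphi'\ds\lesssim e^{-L}\Lambda\,\eps.
\]
With \eqref{L} and $0<\kappa<2$, this implies
\[
e^{fL}=\big(e^{(1-2\gamma)L}\big)^\kappa\big(e^{-\gamma L}\big)^{2-\kappa}\lesssim(\Lambda\eps)^\kappa\,\eps^{2-\kappa}=\eps^2\Lambda^\kappa.
\]
Steps 3 and 4 prove \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{Tmain}}

(i) If \eqref{H} fails, then $\beta_0=0$ by Lemma~\ref{Lzero}. Suppose that \eqref{H} holds, and let $\beta\in(0,\hat\beta)$ be so small that $K\tilde\beta\le1$. Given $\varphi\in\HH_+$, apply Proposition~\ref{Pkey} to $\tau\varphi$ with $\tau=h/\max\varphi$. This gives
\[
F(\tau\varphi)-\tilde\beta R(\tau\varphi)\ge F(\psi).
\]
By \eqref{mline} and Lemma~\ref{Lsq}(iii), $m_\beta(\rho)\ge\T$ for all such $\beta$, and so $\beta_0>0$. Lemma~\ref{Lalg} now gives (i).

(ii) By Lemma~\ref{Lfib}(iii), $\beta_0\in(0,\hat\beta)$. For $u\in S_\rho^\Y$ and $0<\beta<\beta_0$, we have $J_\beta(u)\ge m_\beta(\rho)\ge\T$, by Lemma~\ref{Lfib}(ii) and the definition of $\beta_0$. Since $J_\beta(u)$ is continuous and strictly decreasing in $\beta$,
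\[
J_\beta(u)>J_{\beta_0}(u)\ge\T\qquad\text{for }u\in S_\rho^\Y,\ 0<\beta<\beta_0.
\]
Together with \eqref{Tline}, this shows that $m_\beta(\rho)=\T$ on $(0,\beta_0]$. If $\beta<\beta_0$ and $u\in S_\rho^\Y$ satisfies $P_\beta(u)=0$, then $\E_\beta(u)=J_\beta(u)>\T$ by Lemma~\ref{Lfib}(i). Hence $m_\beta(\rho)$ is not attained. By Lemma~\ref{Lpoh}, the same strict inequality holds for every weak solution of \eqref{P} in $S_\rho^\Y$.\qed

\appendix
\section{Appendix}

We include the usual proof of the Pohozaev identity; compare \cite[Lemma A.2]{RG}.

\begin{lemma}\label{Lpoh}
If $u\in\Y$ is a weak solution of \eqref{P} for some $\lambda\in\R$, then $P_\beta(u)=0$.
\end{lemma}

\begin{proof}
Away from the origin the weights are smooth and positive, and $q<p<\frac{2N}{N-2}$. Interior elliptic regularity therefore gives $u\in C^2(\R^N\setminus\{0\})$. Let
\begin{align*}
G(x,y)&:=\frac\lambda2|x|^{-2a}y^2+\frac\beta q|x|^{-bq}|y|^q+\frac1p|x|^{-bp}|y|^p,\\
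V&:=\Big(\frac12|x|^{-2a}|\nabla u|^2-G(x,u)\Big)x-|x|^{-2a}(x\cdot\nabla u)\nabla u.
\end{align*}
By the equation,
\[
\operatorname{div}V=\gamma|x|^{-2a}|\nabla u|^2-NG(x,u)-x\cdot(\nabla_xG)(x,u)\qquad\text{in }\R^N\setminus\{0\}.
\]
Both $\operatorname{div}V$ and $|V|/|x|$ are integrable, by \eqref{ckn}. Hence $\int_{|x|=r}|V|$ tends to $0$ along a sequence $r\to0$ and along a sequence $r\to\infty$. The divergence theorem on the annuli between these spheres gives $\int_{\R^N}\operatorname{div}V\dx=0$, that is,
\[
\gamma A(u)=(\gamma+1)\lambda M(u)+\beta\Big(\gamma+\frac\kappa q\Big)B(u)+\gamma C(u).
\]
Testing the equation with $u$ gives $A(u)=\lambda M(u)+\beta B(u)+C(u)$. Eliminating $\lambda M(u)$, we find $A(u)=\frac{\beta\theta}qB(u)+C(u)$.
\end{proof}

\end{document}
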